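# Spectral form factor of hyperbolic maps: all off-diagonal orders with exact amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the off-diagonal expansion of the spectral form factor for quantised hyperbolic kicked maps with time-reversal symmetry, in any dimension. The form factor is written exactly as a sum over pairs of periodic itineraries, and the pairs are sorted by the number $g$ of reconnections separating them. We prove that the pairs with $g=1$ give the Sieber–Richter term $-2\tau^2$, with an error smaller than any power of $\hbar$. For every fixed $g$ they give the term of order $\tau^{g+1}$ of the random-matrix form factor, with an error of order $\hbar^{1/2}$ up to logarithms. This holds for individual maps, without averaging, up to any fixed multiple of the Heisenberg time. The proof uses neither Gutzwiller's approximation, nor linearised encounters, nor an equidistribution hypothesis.

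## 1 Introduction

Bohigas, Giannoni and Schmit conjectured that the levels of a classically chaotic quantum system fluctuate like the eigenvalues of a random matrix [1]. For a quantum map $U$ on a Hilbert space of dimension $D$, the Heisenberg time is $D$ and the form factor is

$$K(N)=\frac1D\,|\operatorname{tr}U^N|^2,\qquad \tau=\frac ND .$$

With time-reversal (TR) symmetry, the circular orthogonal ensemble (COE) predicts the limit $2\tau-\tau\ln(1+2\tau)$ for $\tau<1$. Its Taylor series is

$$2\tau+\sum_{g\ge1}\frac{(-2)^g}{g}\,\tau^{g+1}. \tag{1}$$

Berry obtained the first term from pairs of identical or time-reversed periodic orbits [2]. Sieber and Richter obtained the second for surfaces of constant negative curvature [3]. Spehner [4] extended their argument to general hyperbolic systems with two degrees of freedom, as did Turek and Richter, and Müller [5]. Higher dimensions followed in [6], and Müller, Heusler, Braun, Haake and Altland derived the whole series [7]. Later work covers $\tau>1$ [8] and higher correlation functions [9]; see [10] for a recent review. These derivations rest on approximations whose errors are not estimated.

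The rigorous results in [11] concern the existence of partner orbits and their action differences. For quantum graphs, orbit pairs were summed at second order by Berkolaiko, Schanz and Whitney [12], and at higher orders in [13]. Their use of unitarity together with mixing is the closest precedent for our method.

The aim of this paper is to obtain every term of (1), with a proof and an error bound, for nonlinear hyperbolic maps in any dimension. We split the exact form factor as

$$K=K_1+K_2+K_3+\dots+K_\infty, \tag{2}$$

where $K_{g+1}$ collects all pairs of itineraries that are exactly $g$ reconnections apart. We then show that $K_{g+1}$ converges to the term of degree $g+1$ in (1). As in the works above, pairs that are not related by a bounded number of reconnections are left out. The conjecture of [1] itself is therefore not proved here.

Section 2 describes the systems. Section 3 recalls the encounter expansion and the obstacles to proving it. Section 4 defines (2) and states the results. A recursion relation is derived in section 5 and compared with the COE in section 6. Section 7 concludes. Two appendices contain the dynamical estimates and a property of the Weingarten function.

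## 2 Hyperbolic kicked maps

Let $W(q)=\frac12\,q\cdot Mq+V(q)$ on $\mathbb R^d$, where $M$ is a symmetric integer matrix and $V$ is real, smooth and $\mathbb Z^d$-periodic. The equation

$$q_{t+1}+q_{t-1}=\nabla W(q_t)\pmod{\mathbb Z^d} \tag{3}$$

defines a symplectic map $\phi:(q_{t-1},q_t)\mapsto(q_t,q_{t+1})$ of the torus $\mathbb T^{2d}$. Time reversal exchanges the two coordinates. The map plays the role of a Poincaré map for $d+1$ degrees of freedom, so the dimension treated in [4] corresponds to $d=1$.

Our only assumption on the dynamics is the following.

**(H)** There is $\beta>0$ such that $|W''(q)v|\ge(2+3\beta)|v|$ for all $q$ and $v$.

Solutions $y_t$ of the linearised equation then satisfy $|y_{t+1}|+|y_{t-1}|\ge(2+3\beta)|y_t|$. By the cone criterion, $\phi$ is Anosov. Being smooth and volume preserving, it is mixing [14]. Examples are perturbed cat maps and coupled cat maps such as those of [15], for suitable parameters.

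Put $\gamma=2\sup\|W''\|$. Choose $\varepsilon_0\le1/(2\gamma)$ so that $\|W''(q)-W''(q')\|\le\beta/2$ whenever $|q-q'|\le\varepsilon_0$. We fix a grid of half-open cubes $C_a$ of diameter at most $\varepsilon_0$ that partitions $\mathbb T^d$. It does not depend on $\hbar$.

Let $k=1/(2\pi\hbar)$ be an even integer. Wave functions live on the lattice $(k^{-1}\mathbb Z/\mathbb Z)^d$, so $D=k^d$. The quantum map is

$$U=BFB,\qquad F_{qq'}=D^{-1/2}e^{-2\pi ik\,q\cdot q'},$$

where $B$ is diagonal and $B^2=e^{2\pi ikW}$. The matrix $U$ is unitary and symmetric. Let $P_a$ be the projector onto the lattice points of $C_a$, and set

$$\Lambda(X)=\sum_aUP_aXP_aU^* .$$

This map preserves the trace and the identity, and it is a contraction for the Hilbert–Schmidt norm $\|\cdot\|_2$. The dynamics will enter through two numbers:

* $t_*$, the least $t\geq1$ such that $\|\Lambda^tX\|_2\le\frac12\|X\|_2$ for all traceless $X$;
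* $\eta=D^{-2}\sup_{n\ge1}\operatorname{tr}\Lambda^n$, where $\Lambda$ is viewed as an operator on the $D^2$-dimensional space of matrices.

If $t_*$ is finite, then $\operatorname{tr}\Lambda^n\to1$, so that $D^{-2}\le\eta\le1$.

**Proposition 1.** *Under (H), $t_*\le(\ln k)^3$ and $\eta\le Ck^{-1/2}$ for all large $k$.*

The proof is in appendix A. The map $\Lambda$ is only a tool: the evolution whose form factor we study is $U$ itself.

## 3 The encounter expansion

In [3–7], $\operatorname{tr}U^N$, or its analogue for flows, is replaced by Gutzwiller's sum over periodic orbits. An $l$-encounter is a region where $l$ stretches of an orbit are close, up to TR. Reconnecting them yields a partner orbit with almost the same action. Pairs differing in encounters of sizes $l_1,l_2,\dots$ are found to contribute at order $\tau^{g+1}$, with

$$g=\sum_i(l_i-1). \tag{4}$$

Four obstacles stand between this calculation and a proof.

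* Gutzwiller's formula is used for $N\sim\hbar^{-d}$, although it neglects corrections of order $\hbar$ per time step.
* The result is a small remainder left after cancellations. For $g=1$ it comes from a correction of relative size about $1/N$ to the density of encounters. Small errors from linearising the dynamics could exceed it.
* Periodic orbits must be equidistributed on scales that shrink with $\hbar$. This is an explicit assumption in [4].
* Encounters may overlap or wind around short orbits, and one pair may have several descriptions.

We avoid the first three by keeping exact amplitudes, for which the cancellations are identities. The fourth is removed by sorting the pairs according to a distance, so that each pair is counted once.

## 4 The itinerary approach

### 4.1 Exact amplitudes

Inserting $\sum_aP_a=1$ at each step gives $\operatorname{tr}U^N=\sum_wZ(w)$. Here $w=w_1\cdots w_N$ runs over all words, and

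$$Z(w)=\operatorname{tr}(UP_{w_N}\cdots UP_{w_1})=D^{-N/2}\sum_{q_t\in C_{w_t}}e^{2\pi ik\sum_t[W(q_t)-q_t\cdot q_{t+1}]},$$

with $q_{N+1}=q_1$. Saraceno and Voros used such a decomposition for the baker's map [16]. Note that

$$\sum_w|Z(w)|^2=\operatorname{tr}\Lambda^N. \tag{5}$$

A word is the itinerary of at most one $N$-periodic point. Indeed, the differences $y_t$ between two such solutions of (3) obey $|y_{t+1}|+|y_{t-1}|\ge(2+2\beta)|y_t|$, and taking the largest $|y_t|$ shows that they vanish. Thus $Z(w)$ is the exact counterpart of the Gutzwiller term of that periodic point. It includes all corrections in $\hbar$ and the diffraction at the cell boundaries. Words without a classical orbit are kept as well.

Let $U^{1/2}$ be a square root of $U$ that is a polynomial in $U$, and put $A_a=U^{1/2}P_aU^{1/2}$. These matrices are symmetric, and

$$A_aA_b^*=A_a^*A_b=0\quad(a\ne b),\qquad\sum_aA_aA_a^*=\sum_aA_a^*A_a=1. \tag{6}$$

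With $A_w=A_{w_N}\cdots A_{w_1}$ we have $Z(w)=\operatorname{tr}A_w$. After a unitary change of basis, $\Lambda(X)=\sum_aA_aXA_a^*$. We use this form in sections 4–6.

### 4.2 The reconnection distance

A *diagram* $\Gamma$ is a finite union of disjoint cycles, carrying $n$ positive and $n$ negative vertices in total. Each vertex has two *ends*, and the edges join the ends in pairs. Cycles without vertices are allowed and are called *circles*. The *charge* of a cycle is its number of positive vertices minus its number of negative ones.

A *labelling* $w$ assigns a letter to each vertex. Place $A_a$ at each positive vertex with letter $a$, and $\overline{A_a}=A_a^*$ at each negative one. The amplitude $Z(\Gamma,w)$ is the product of the traces around the cycles, a circle giving $D$. Since the matrices are symmetric, the direction of travel is irrelevant.

A *pairing* $\sigma$ is a bijection from the ends of the positive vertices to the ends of the negative vertices. Following edges and pairs alternately produces closed loops. These loops and the circles are the *faces* of $\sigma$. If there are $f(\sigma)$ faces, put

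$$\operatorname{cost}(\sigma)=n-f(\sigma).$$

A positive vertex is *intact* if its two ends go to the same negative vertex, and *split* otherwise. A *matching* for $w$ is a pairing in which every positive vertex is intact and goes to a vertex with the same letter. Define

$$\operatorname{dist}(\Gamma,w)=\min_{\text{matchings }\sigma}\operatorname{cost}(\sigma),\qquad S_g(\Gamma)=\sum_{\operatorname{dist}(\Gamma,w)=g}Z(\Gamma,w)\quad(g\in\mathbb Z).$$

The distance is infinite if there is no matching. For the empty diagram, $S_g=\delta_{g0}$.

A diagram is *pure* if it has no circles and each cycle carries only one sign. It is then specified by its charges $\mathbf n=(n_1,\dots,n_p)$, which are nonzero and add up to zero, and we write $S_g(\mathbf n)$. The terms of (2) are

$$K_{g+1}(N)=\frac1D\,S_g(N,-N)=\frac1D\sum_{\operatorname{dist}(w,w')=g}Z(w)\overline{Z(w')}, \tag{7}$$

and $K_\infty$ collects the pairs at infinite distance.

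In a pure diagram, each face contains $l\ge1$ edges of the positive cycles and $l$ edges of the negative ones. If $l\ge2$, we call these $l$ positive edges *broken*: they are cut and reconnected, as in an $l$-encounter. The cost is then given by (4). In particular it is nonnegative, and at most $2\operatorname{cost}(\sigma)$ edges are broken.

In (7), distance 0 means that the two words agree up to a cyclic shift and TR. Distance 1 means that one must also reverse a segment, which defines a Sieber–Richter pair. Symbolic descriptions of partner orbits appear in [4, 17]. The distance itself is known in genome comparison as the double-cut-and-join distance [18].

We shall use one counting bound several times. On a pure diagram with $p$ cycles,

$$\#\{\sigma\text{ with at most }2g\text{ broken edges and split vertices in all}\}\le(2n+1)^{4g+p}. \tag{8}$$

Indeed, these defects can be chosen in at most $(2n+1)^{2g}$ ways. They cut the positive cycles into at most $2g+p$ pieces, and on each piece $\sigma$ is determined by the image of one end.

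### 4.3 Results

**Theorem 1.** *Assume (H), and fix $g\ge2$ and $\tau_0>0$. Uniformly for $(\ln k)^6\le N\le\tau_0D$, as $k\to\infty$,*

$$K_1(N)=2\tau+O(k^{-\infty}),\qquad K_2(N)=-2\tau^2+O(k^{-\infty}),$$

$$K_{g+1}(N)=\frac{(-2)^g}{g}\,\tau^{g+1}+O\big(k^{-1/2}(\ln k)^{C}\big),$$

*where $C$ is independent of $k$ and $N$.*

Here $O(k^{-\infty})$ means $O(k^{-A})$ for every $A$.

Theorem 1 follows from a general statement. Let $Y$ be a COE matrix of size $x$, and define $c_g(\mathbf n)$ by the expansion, for large $x$ and fixed $\mathbf n$,

$$\mathbb E\prod_i\operatorname{tr}Y^{n_i}=\sum_gc_g(\mathbf n)\,x^{-g}. \tag{9}$$

Put

$$\Delta_g(\mathbf n)=S_g(\mathbf n)-D^{-g}c_g(\mathbf n),\qquad\Theta=t_*\lceil(\ln D)^2\rceil .$$

**Theorem 2.** *Let $U$ be any symmetric unitary matrix of size $D\ge4$. Let $P_a$ be real orthogonal projectors adding up to $1$, with $t_*<\infty$. There is $C$, depending only on $g$, $p$ and $\tau_0$, such that:*

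*(a) $D^{-1}|\Delta_g(N,-N)|\le C\Theta^C\eta$ for $C\Theta\le N\le\tau_0D$. For $g\le1$ the bound improves to $O(D^{-\infty})$.*

*(b) The sum over pure diagrams with $p$ cycles and $n\le\tau_0D$ satisfies*

$$\mathcal E(g,p):=D^{-p}\sum_{\mathbf n}|\Delta_g(\mathbf n)|\le C\Theta^C\eta .$$

Part (b) is the corresponding statement for the Fourier coefficients of the $p$-level correlation functions.

From now on, $n\le\tau_0D$. A quantity is *negligible* if it is $O(D^{-A})$ for every $A$, with constants depending only on $A,g,p,\tau_0$. Examples are $2^{-\Theta/t_*}$ and $(3/4)^{\Theta/t_*}$.

### 4.4 The cancellation rule

**Lemma 1.** *Let an edge $e$ join a positive vertex $u$ to a negative vertex $v$. Form $\Gamma'$ by deleting $u$, $v$ and $e$ and merging the two adjacent edges; if these coincide, a circle remains.*

*If $u$ and $v$ carry the same letter, then $\operatorname{dist}(\Gamma,w)=\operatorname{dist}(\Gamma',w)$. Consequently $S_g(\Gamma)=S_g(\Gamma')$.*

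*Proof.* Let $\xi,\xi'$ be the ends of $u,v$ on $e$, and let $\bar\xi,\bar\xi'$ be their other ends. Matchings of $\Gamma'$ correspond to the matchings of $\Gamma$ that contain the pairs $(\xi,\xi')$ and $(\bar\xi,\bar\xi')$. The latter have one more positive vertex and one more face, hence the same cost. It remains to bring any matching of $\Gamma$ to this form without losing faces.

Exchanging the partners of two ends changes the number of faces by at most one. If $\xi$ and $\xi'$ are not yet partners, make them so by one exchange. This splits off the face consisting of $e$, so one face is gained. If necessary, make $\bar\xi$ and $\bar\xi'$ partners by a second exchange, which loses at most one face. If $u$ and $v$ were matched to other vertices, those two vertices are now matched to each other, and they carry the same letter. The result is therefore a matching.

By (6), the amplitude vanishes unless the letters of $u$ and $v$ agree. The distance does not depend on the common letter, and summing over it gives $Z(\Gamma',w)$. ∎

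Similar exchange arguments occur for genomes with repeated genes [18] and for words in free groups [19]. What matters here is that the distance respects the unitarity relations (6).

By Lemma 1, $S_g(\Gamma)$ depends only on the charges. A cycle of charge zero reduces to a circle, which multiplies the amplitude by $D$ and lowers the cost by one. So if $\Gamma$ has $z$ cycles of charge zero and its other charges form $\mathbf n'$, then

$$S_g(\Gamma)=D^z\,S_{g+z}(\mathbf n'). \tag{10}$$

## 5 A recursion relation

Two words at bounded distance share long stretches. We locate such stretches by inclusion–exclusion, and then sum over their letters by mixing.

### 5.1 Windows and placements

Fix $g\geq0$ and put

$$r=4g+1,\qquad\ell=4\Theta(2g+1),\qquad L=3r\ell .$$

Let $\Gamma$ be a pure diagram with a positive cycle of length at least $L$. A *path* will mean an oriented sequence of distinct consecutive vertices. Divide the first $L$ vertices of this cycle into $r$ paths of $3\ell$ vertices, called *frames*. The middle third of a frame is its *window*.

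A *placement* $\alpha$ selects some of the windows and maps them, in order, onto pairwise disjoint paths in the negative cycles. Either orientation of the image is allowed. Let $s=|\alpha|$ be the number of selected windows. There are at most $(2n+1)^r$ placements.

To form the diagram $\Gamma/\alpha$, delete the selected windows and their images. Join the edge entering each window to the edge entering its image, and do the same with the outgoing edges. We use the same notation when $\alpha$ is restricted to subpaths of the windows.

Call $\alpha$ *compatible* with $w$ if it preserves letters. Let $\operatorname{dist}_\alpha(w)$ be the least cost of a matching that extends $\alpha$; it is infinite if $\alpha$ is not compatible. Each selected window accounts for $\ell$ positive vertices and $\ell-1$ faces. Hence, for compatible $\alpha$,

$$\operatorname{dist}_\alpha(w)=s+\operatorname{dist}(\Gamma/\alpha,w). \tag{11}$$

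### 5.2 Long repetitions are negligible

Write $w=(w_+,w_-)$ for the letters on the positive and negative cycles, so that $Z(\Gamma,w)=Z(w_+)\overline{Z(w_-)}$. Call $w_\pm$ *bad* if two different paths of $4\Theta$ vertices in it carry the same word. Call $w$ *good* if neither part is bad.

**Lemma 2.** *We have $\sum_{w_\pm}|Z(w_\pm)|^2\le D^{2p}$, and the same sum over bad $w_\pm$ is negligible.*

*Proof.* Let $\omega$ be a word of length $t_*$ and $\psi$ a unit vector. Then $A_\omega\psi\psi^*A_\omega^*\le\Lambda^{t_*}(\psi\psi^*)$, and the right-hand side has norm at most $\frac1D+\frac12\le\frac34$. Therefore

$$\|A_\omega\|^2\le(3/4)^{\Theta/t_*}\quad\text{for every word }\omega\text{ of length }\Theta .$$

Order the cycles of the given sign and cut each of them open. By (6), the product over these cycles of $D^{-1}\|A_w\|_2^2$ is a probability distribution $\Pr(w_\pm)$. The conditional probability of a block $\omega$, given the earlier letters, is at most $\|A_\omega\|^2$. Also $|\operatorname{tr}X|^2\le D\|X\|_2^2$, so $|Z(w_\pm)|^2\le D^{2p}\Pr(w_\pm)$. This gives the first claim.

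There are at most $4n^2$ pairs of paths. It thus suffices to show, for each pair and for suitable cuts, that equality of the two words makes some block of $\Theta$ letters a function of earlier letters. There are three cases.

* If the paths lie on different cycles, this is clear.
* Suppose they differ by a rotation of one cycle through $j$ steps. We may assume that $j$ is at most half the length of the cycle. Cut at the start of the first path. The letters $j+1,\dots,j+\Theta$ are then determined by the first $j$.
* Suppose they differ by a reflection. Its two fixed points divide the first path into at most three parts, one of which has at least $\Theta$ vertices. That part is disjoint from its mirror image and determines it. Cut at the start of that part. ∎

### 5.3 Inclusion–exclusion

**Lemma 3.** *For every good labelling $w$,*

$$\sum_\alpha(-1)^{|\alpha|}\,\mathbf 1[\operatorname{dist}_\alpha(w)=g]=0, \tag{12}$$

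*where the empty placement is included.*

*Proof.* If $\operatorname{dist}(\Gamma,w)>g$, all terms vanish. Otherwise let $\sigma$ be a matching of least cost. It has at most $2g$ broken edges.

We first show that $\operatorname{dist}_\alpha(w)=\operatorname{dist}(\Gamma,w)$ for every compatible $\alpha$. Each selected window contains a subpath of $4\Theta$ vertices with no broken edge. Both $\sigma$ and $\alpha$ map it onto a path carrying the same word. Since $w$ is good, the two images coincide. Thus $\sigma$ extends the restriction $\alpha_0$ of $\alpha$ to these subpaths, and

$$s+\operatorname{dist}(\Gamma/\alpha_0,w)=\operatorname{cost}(\sigma).$$

One passes from $\Gamma/\alpha_0$ to $\Gamma/\alpha$ by cancelling neighbours with equal letters. Lemma 1 and (11) give the claim.

It remains to show that there are as many compatible placements with $|\alpha|$ even as with $|\alpha|$ odd. Since $r>2g$, some frame $j$ has no broken edge, and $\sigma$ maps it onto a path $\pi$. The middle third of $\pi$ is the only compatible image of window $j$.

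Suppose a compatible image of another window met this middle third. It would then lie inside $\pi$, so the word of that window would also occur in frame $j$. This is impossible for good $w$. Adding or removing window $j$ is therefore an involution on the compatible placements, and it changes the parity of $|\alpha|$. ∎

Multiply (12) by $Z(\Gamma,w)$ and sum over all $w$. For bad $w$, a nonzero term requires a matching of cost $g$. By (8), there are only polynomially many in $D$ of these pairings, and each determines a bijection between $w_+$ and $w_-$. The Cauchy–Schwarz inequality and Lemma 2 then give

$$\sum_\alpha(-1)^{|\alpha|}\sum_{\operatorname{dist}_\alpha(w)=g}Z(\Gamma,w)=O(D^{-\infty}). \tag{13}$$

### 5.4 Summing over the windows

Fix $\alpha$. By (11), the condition in (13) does not depend on the common word $\omega$ of a selected window and its image. The sum over that word gives

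$$\sum_{|\omega|=\ell}(A_\omega)_{ij}\overline{(A_\omega)_{i'j'}}=\Lambda^\ell\big(|j\rangle\langle j'|\big)_{ii'}=\frac{\delta_{ii'}\delta_{jj'}}D+O\big(2^{-\Theta/t_*}\big).$$

The main terms of the $s$ windows turn the amplitude into $D^{-s}Z(\Gamma/\alpha,v)$, where $v=(v_+,v_-)$ denotes the remaining letters.

To bound the error, note that deleting the windows and their images leaves $s$ positive arcs, $s$ negative arcs and the untouched cycles. A negative arc may have no vertices. Let $H(v_\pm)$ be the product of the Hilbert–Schmidt norms of the matrices carried by the pieces of one sign. For fixed $v$, the error is at most a negligible factor times $H(v_+)H(v_-)$. By (6), $\sum H(v_\pm)^2\le D^{s+p}$. Using (8) and the Cauchy–Schwarz inequality as before, the total error is negligible.

The inner sum in (13) is thus $D^{-s}S_{g-s}(\Gamma/\alpha)+O(D^{-\infty})$. Let $z$ be the number of cycles of charge zero in $\Gamma/\alpha$, and let $\mathbf n'$ list its other charges. With (10) we obtain the recursion

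$$S_g(\mathbf n)=\sum_{\alpha\ne\emptyset}(-1)^{s+1}D^{z-s}\,S_{g-s+z}(\mathbf n')+O(D^{-\infty}). \tag{14}$$

The arcs combine into $\kappa$ new cycles, each containing at least one arc of each sign. Hence $z\le\kappa\le s$.

### 5.5 An example: the Sieber–Richter term

Take $\mathbf n=(N,-N)$ and $g=1$. The new charges add up to zero, so $\mathbf n'$ is empty or has at least two entries. In the second case $s-z\ge2$, and the term vanishes. The only contributions to (14) therefore have $z=\kappa=s-1$.

For such placements, the selected windows form two groups. Each group is moved rigidly, and one is reversed relative to the other. Let $b_1,\dots,b_s$ be the distances between the starting points of successive selected windows, so that $\sum b_i=N$. If the groups are separated at the gaps $i$ and $j$, there are $2N(b_i+b_j-2\ell+1)$ placements. Summing over $i<j$ and over the selections,

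$$S_1(N,-N)=\frac{2N}D\sum_{s=1}^r(-1)^{s+1}\binom rs\Big[(s-1)N-\binom s2(2\ell-1)\Big]+O(D^{-\infty}).$$

The bracket is a quadratic polynomial in $s$, and $r=5$. The alternating sum therefore equals the value of the bracket at $s=0$, which is $-N$. The window length drops out, and

$$K_2=-2\tau^2+O(D^{-\infty}).$$

## 6 The form factor to all orders

### 6.1 The COE obeys the same recursion

Let $\mathcal C(\Gamma)$ be the mean amplitude of a diagram with the COE matrix $Y$ at the positive vertices, $\overline Y=Y^{-1}$ at the negative ones, and a factor $x$ for each circle. It depends only on the charges.

Matsumoto's formula for the moments of COE entries [21, Theorem 1], summed over the indices on the edges, gives for large $x$

$$\mathcal C(\Gamma)=\sum_{\text{pairings }\sigma}\mathrm{Wg}\big(\lambda\cup1^m;\,x+1\big)\,x^{f(\sigma)}. \tag{15}$$

Here $\mathrm{Wg}$ is the orthogonal Weingarten function. Its argument is the coset type of $\sigma$: the loops that follow pairs and pass through vertices alternately divide the positive vertices into groups, whose sizes form a partition of $n$. The $m$ parts equal to 1 correspond to the intact vertices. The other parts form $\lambda$, so $|\lambda|$ is the number of split vertices.

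In appendix B we show that

$$x^{|\lambda|+m}\,\mathrm{Wg}(\lambda\cup1^m;x+1)=\sum_{j\ge0}a_j(\lambda,m)\,x^{-j}, \tag{16}$$

where $a_j=0$ if $|\lambda|>2j$, and $a_j$ is a polynomial in $m\ge0$ of degree at most $2j$. Together with (8), this gives, for pure diagrams,

$$c_g(\mathbf n)=0\quad(g<0),\qquad|c_g(\mathbf n)|\le Cn^C. \tag{17}$$

**Lemma 4.** *The numbers $D^{-g}c_g(\mathbf n)$ satisfy (14) with no error term.*

*Proof.* We must show that $x^{-g}$ has coefficient zero in $\sum_\alpha(-1/x)^{|\alpha|}\,\mathcal C(\Gamma/\alpha)$.

Let $\alpha^\circ$ be the restriction of $\alpha$ to the first vertex of each selected window, with its two ends. The diagrams $\Gamma/\alpha$ and $\Gamma/\alpha^\circ$ have the same charges. Pairings of $\Gamma/\alpha^\circ$ correspond to pairings of $\Gamma$ that extend $\alpha^\circ$, and the faces are the same. By (15) and (16), the coefficient in question is

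$$\sum_\sigma\ \sum_{\alpha:\ \alpha^\circ\subset\sigma}(-1)^{|\alpha|}\,a_j\big(\lambda,m-|\alpha|\big),\qquad j=g-\operatorname{cost}(\sigma), \tag{18}$$

where $\sigma$ runs over the pairings of $\Gamma$ with $j\ge0$.

A pairing that contributes has at most $2\operatorname{cost}(\sigma)+2j=2g$ broken edges and split vertices. At least $2g+1$ frames contain neither; call them clean.

For given $\sigma$, a placement in the inner sum is determined by its set of windows. The pairing maps a clean frame onto a path $\pi$, and its window onto the middle third of $\pi$. The image of any other selected window starts outside $\pi$, so it cannot reach that middle third. The windows of the clean frames can therefore be added or removed independently.

Summing over these choices applies a finite difference of order at least $2g+1$ to a polynomial of degree at most $2g$. Each inner sum in (18) thus vanishes. ∎

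### 6.2 Proof of Theorem 2

By (14) and Lemma 4, whenever some charge is at least $L$,

$$|\Delta_g(\mathbf n)|\le\sum_{\alpha\ne\emptyset}D^{z-s}\,|\Delta_{g'}(\mathbf n')|+O(D^{-\infty}),\qquad g'=g-s+z. \tag{19}$$

We prove (b) by induction on $(g,p)$ in lexicographic order. Note that $\mathcal E(g,p)=0$ if $g<0$ or $p\le1$.

*Short diagrams.* If all positive charges are below $L$, then $n<pL$, and there are at most $(2pL)^p$ such lists $\mathbf n$. By (5), (8) and the Cauchy–Schwarz inequality,

$$|S_g(\mathbf n)|\le(2n+1)^{4g+p}\,(\eta D^2)^{p/2}.$$

Using also (17), $p\ge2$ and $D^{-2}\le\eta\le1$, these lists contribute at most $C\Theta^C\eta$ to $\mathcal E(g,p)$.

*Long diagrams.* For the other lists, put the frames on the first cycle with charge at least $L$ and apply (19). The *shape* of $(\mathbf n,\alpha)$ consists of:

* the signs of the charges and the index of the framed cycle;
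* the set of selected windows;
* the cycles on which their images lie, with their orientations and cyclic order;
* the set of new cycles that have charge zero.

The number of shapes is bounded in terms of $g$ and $p$. A shape determines which arcs make up each new cycle. If the images occupy $h\ge1$ negative cycles, then $\mathbf n'$ has

$$p'=p-1-h+\kappa-z$$

entries, which we list in an order fixed by the shape.

We now count the pairs $(\mathbf n,\alpha)$ with a given shape and a given $\mathbf n'$. The untouched charges are known. There are $O(D)$ choices for the length of the framed cycle, and this length fixes the positive arcs.

The charges of the new cycles impose $\kappa$ equations on the $s$ lengths of the negative arcs. These equations involve disjoint nonempty sets of lengths, so $O(D^{s-\kappa})$ choices remain. The lengths determine the $h$ occupied cycles and the images on them, up to one rotation of each cycle. The total number of pairs is therefore $O(D^{1+s-\kappa+h})$.

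Since

$$D^{-p}\cdot D^{z-s}\cdot D^{1+s-\kappa+h}=D^{-p'},$$

each shape contributes at most $C\,\mathcal E(g',p')$ to $\mathcal E(g,p)$. Moreover $g'\le g$. If $g'=g$, then $z=\kappa=s$ and $p'\le p-2$. The induction hypothesis applies, and (b) follows.

*Fixed length.* For (a), apply (19) once to $(N,-N)$, with $N\ge L$. The length of the framed cycle is now fixed, $h=1$ and $p'=\kappa-z$. The same count gives

$$D^{-1}|\Delta_g(N,-N)|\le C\sum_{\text{shapes}}\mathcal E(g',p')+O(D^{-\infty}).$$

Part (b) bounds the right-hand side by $C\Theta^C\eta$. If $g\le1$, then $p'\ge2$ forces $g'\le g-p'<0$. Every term of the sum then vanishes, and only the negligible error remains. ∎

### 6.3 Proof of Theorem 1

For $N\le x$, the COE moments are [20]

$$\mathbb E|\operatorname{tr}Y^N|^2=2N-2N\sum_{m=1}^N\frac1{x+2m-1}.$$

Hence $c_0(N,-N)=2N$, and for $g\ge1$,

$$c_g(N,-N)=(-1)^g\,2N\sum_{m=1}^N(2m-1)^{g-1}=\frac{(-2)^g}g\,N^{g+1}+O(N^g).$$

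In particular $c_1(N,-N)=-2N^2$ exactly. By Proposition 1, $\Theta=O((\ln k)^5)$ and $\eta=O(k^{-1/2})$. Theorem 2(a) and (7) now give Theorem 1. ∎

## 7 Conclusion

For every kicked map satisfying (H), the pairs of itineraries separated by $g$ reconnections give the term of order $\tau^{g+1}$ of the random-matrix form factor. The limit depends neither on the map, nor on the dimension, nor on the grid. In particular, for $0<\tau<1/2$,

$$\lim_{G\to\infty}\ \lim_{k\to\infty}\ \sum_{g=0}^GK_{g+1}\big(\lfloor\tau D\rfloor\big)=2\tau-\tau\ln(1+2\tau).$$

The sums contain short loops, overlapping encounters and all corrections to Gutzwiller's amplitudes. We make no claim about the different sums in which the amplitudes are truncated at leading order in $\hbar$.

Two questions remain. The first concerns the pairs at unbounded or infinite distance. They cannot be negligible under (H) alone, because (H) admits linear cat maps, whose spectra do not follow random-matrix statistics [23]. For those maps, Theorem 1 shows that the anomaly is invisible at every fixed order of the expansion.

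The second concerns other systems. Theorem 2 applies to any TR-invariant quantum map for which $t_*$ and $\eta$ can be bounded. We have not proved such bounds for maps with singularities, and we have not treated flows.

## Appendix A. Proof of Proposition 1

Cones in Fourier space are a standard tool for Anosov maps, and the compactness argument below resembles those used for enhanced dissipation [24]. The relaxation of quantum maps under smooth noise was studied in [25].

### A.1 Cones in Fourier space

Conjugation by $B$ replaces $U$ by $Fe^{2\pi ikW}$ and leaves the $P_a$ unchanged. Then $\Lambda=\mathcal F\mathcal K\mathcal P$. Here $\mathcal F$ and $\mathcal K$ are the conjugations by $F$ and $e^{2\pi ikW}$, and $\mathcal PX=\sum_aP_aXP_a$ is an orthogonal projection that commutes with $\mathcal K$.

We use the orthonormal basis

$$e_{j,y}=D^{-1/2}\sum_qe^{2\pi ij\cdot q}\,|q+y/k\rangle\langle q|,\qquad j,y\in(\mathbb Z/k\mathbb Z)^d .$$

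We represent $j$ and $y$ by shortest vectors, of lengths $|j|$ and $|y|$. The three maps act as follows.

* $\mathcal Fe_{j,y}=e^{-2\pi ij\cdot y/k}\,e_{-y,j}$.
* $\mathcal K$ multiplies the entry $(q+y/k,q)$ by $e^{2\pi i\psi_y(q)}$, where $\psi_y(q)=k[W(q+y/k)-W(q)]$.
* $\mathcal P$ multiplies that entry by the indicator $\chi_y(q)$ that $q$ and $q+y/k$ lie in the same cell.

Let $Q$ project onto the basis vectors with $|y|\le\varepsilon_0k$, so that $\mathcal P\le Q$. For $R\ge1$, let $E_R$ project onto those with $|y|\ge\max(|j|,R)$, and $E_R'$ onto those with $|j|\ge\max(|y|,R)$. Conjugation by $\mathcal F$ exchanges $E_R$ and $E'_R$. With $\rho=1+\beta$, we claim that

$$\|(1-E'_{\rho R})\,\mathcal K^{\pm1}QE_R\|\le C/R, \tag{A1}$$

$$\|(1-E'_{\rho R})\,\mathcal K^{\pm1}\mathcal PE_R\|_2\le CDR^{-1/2}. \tag{A2}$$

Let $0<|y|\le\varepsilon_0k$. From $\nabla\psi_y=\int_0^1W''(q+ty/k)\,y\,dt$ we get

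$$\big(2+\tfrac52\beta\big)|y|\le|\nabla\psi_y|\le\tfrac12\gamma|y|,$$

and all higher derivatives of $\psi_y$ are $O(|y|)$. Consider the shell

$$(2+2\beta)|y|\le|\nu|\le\gamma|y|,\qquad\nu\in\mathbb Z^d .$$

Outside it, $|\nabla\psi_y-\nu|\ge c(|y|+|\nu|)$. Integrating by parts $d+1$ times bounds the $\nu$-th Fourier coefficient of $e^{2\pi i\psi_y}$ on $\mathbb T^d$ by $C(|y|+|\nu|)^{-d-1}$. The moduli of the coefficients outside the shell therefore add up to at most $C/|y|$.

The frequency $\nu$ sends $e_{j,y}$ to $e_{j+\nu,y}$. Inside the shell $|\nu|\le k/2$, so reduction modulo $k$ does not shorten $\nu$. If $|j|\le|y|$, then $|j+\nu|\ge(1+2\beta)|y|$. This proves (A1).

The function $\chi_y$ is the indicator of a bounded number of boxes. Its discrete Fourier coefficients are thus at most $C\prod_i\min(1,|\nu_i|^{-1})$, and their $\ell^2$ norm on $|\nu|>\beta|y|$ is at most $C|y|^{-1/2}$. The other frequencies shift $j$ by at most $\beta|y|$, so after the kick its length is still at least $\rho|y|$. Each of the at most $D^2$ columns of the operator in (A2) therefore has norm at most $CR^{-1/2}$. This proves (A2).

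### A.2 The bound on $\eta$

By (A2), $\|(1-E_{\rho R})\Lambda E_R\|_2\le CDR^{-1/2}$. Since $\Lambda$ is a contraction, iteration gives

$$\|(1-E_{\rho^nR})\Lambda^nE_R\|_2\le CD\sum_{t\ge0}(\rho^tR)^{-1/2}\le C'DR^{-1/2}.$$

The range of $E_R-E_{\rho R}$ is spanned by $O(R^{2d})$ basis vectors $e$. For $n\ge1$, all of them are annihilated by $E_{\rho^nR}$. By the Cauchy–Schwarz inequality, the sum of $|\langle e,\Lambda^ne\rangle|$ over these vectors is at most $CDR^{d-1/2}$. Summing over $R=1,\rho,\rho^2,\dots$ up to $\sqrt d\,k$ gives $CD^2k^{-1/2}$.

The same argument applies to $E'_R$ and $\Lambda^*=\mathcal K^{-1}\mathcal P\mathcal F^{-1}$. Every basis vector except $e_{0,0}$ lies in the range of $E_1$ or $E_1'$. Hence $\operatorname{tr}\Lambda^n\le1+CD^2k^{-1/2}$ for all $n\ge1$.

### A.3 The bound on $t_*$

Suppose that the bound fails for arbitrarily large $k$. For these $k$, there is a traceless $X$ with $\|X\|_2=1$ such that $X_t=\Lambda^tX$ has norm above $\frac12$ for all $t\le t_1=\lfloor(\ln k)^3\rfloor$. Put

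$$\delta_t=\|(1-\mathcal P)X_t\|_2=\|X_{t+1}-\mathcal F\mathcal KX_t\|_2 .$$

Then $\delta_t^2=\|X_t\|_2^2-\|X_{t+1}\|_2^2$, so $\sum_t\delta_t^2\le1$.

Choose $n_0=O(\ln k)$ with $\rho^{n_0}>\sqrt d\,k$. By the pigeonhole principle and the Cauchy–Schwarz inequality, some interval of $4n_0$ steps in $[0,t_1]$ has $\sum\delta_t=O(n_0/\sqrt{t_1})=o(1)$. Take its midpoint as the origin of time.

We have $\|(1-Q)X_t\|_2\le\delta_t$ and $\|E'_RX_{t+1}\|_2=\|E_RQ\mathcal K\mathcal PX_t\|_2$. With the adjoint of (A1), these give

$$\|E_RX_t\|_2\le\|E_{\rho R}X_{t+1}\|_2+2\delta_t+C/R,$$

$$\|E'_RX_{t+1}\|_2\le\|E'_{\rho R}X_t\|_2+\delta_t+C/R .$$

After $n_0$ iterations, the projectors on the right vanish. Uniformly for $|t|\le n_0$ and $R\ge1$, therefore,

$$\|E_RX_t\|_2+\|E'_RX_t\|_2\le C/R+o(1). \tag{A3}$$

Identify $e_{j,y}$ with the function $e^{2\pi i(j\cdot q+y\cdot q')}$ on $\mathbb T^{2d}$. By (A3), there is a subsequence of $k$ along which each $X_t$ converges in $L^2$ to a function $f_t$. Each $f_t$ has mean zero and norm at least $\frac12$. Its Fourier coefficients outside $\{|j|,|y|<R\}$ have norm at most $C/R$, uniformly in $t$.

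For fixed $y$, $\psi_y\to y\cdot\nabla W$ with all derivatives. On each fixed basis vector, $\mathcal F\mathcal K$ thus converges to composition with $\phi(q,q')=(q',\nabla W(q')-q)$. It follows that $f_t=f_0\circ\phi^t$.

Since $\phi$ is mixing, every Fourier coefficient of $f_t$ tends to zero as $t\to\infty$. With the uniform tail bound, this gives $\|f_t\|\to0$, a contradiction. ∎

## Appendix B. The Weingarten function

Let $\mathfrak e$ be the pair partition $\{1,2\}\cdots\{2n-1,2n\}$, and let $\mathfrak m$ be a pair partition of type $\lambda\cup1^m$ relative to it. The monotone expansion of the orthogonal Weingarten function [22, section 4] reads

$$\zeta^n\,\mathrm{Wg}(\lambda\cup1^m;\zeta)=\sum_{i\ge0}M_i\,(-\zeta)^{-i}.$$

Here $M_i$ counts the sequences of transpositions $(s_1,2t_1-1),\dots,(s_i,2t_i-1)$, with $n\ge t_1\ge\dots\ge t_i$ and $s_l<2t_l-1$, that carry $\mathfrak m$ to $\mathfrak e$ when applied in turn.

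Such a sequence touches at most $2i$ pairs of $\mathfrak e$. It must touch the $|\lambda|$ pairs that do not belong to $\mathfrak m$. Hence $M_i=0$ if $|\lambda|>2i$.

Choose $\mathfrak m$ so that the $m$ pairs it shares with $\mathfrak e$ come last. Untouched pairs may be deleted without changing the order of the others. The number of sequences that touch exactly a given set of $l$ shared pairs therefore depends only on $i$, $\lambda$ and $l$. Thus $M_i$ is a linear combination of the binomial coefficients $\binom ml$ with $l\le2i$. It is a polynomial in $m\ge0$ of degree at most $2i$.

Finally, setting $\zeta=x+1$,

$$x^n\,\mathrm{Wg}(\lambda\cup1^m;x+1)=\sum_{i\ge0}M_i\,(-x)^{-i}\,(1+1/x)^{-n-i}.$$

The coefficient of $x^{-j}$ involves only $i\le j$, and the $i$-th term has degree at most $2i+(j-i)\le2j$ in $m$. This proves the properties stated after (16). ∎
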